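# A short proof of the Engliš–Zhang theorem on Hankel operators in the Dixmier class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engliš and Zhang characterized the Hankel operators on the Hardy space that belong to the Dixmier class, and estimated their quotient norms, Dixmier traces and norms. We give one elementary proof of all these statements. It consists of three explicit linear maps, estimated only at the exponents 1 and 2, and four inequalities for the function $\min(x,tx^2)$. It does not use Peller's theorem, the theory of Besov spaces, or any interpolation or Tauberian theorem.

## 1. The theorem and earlier proofs

### Notation

Let $f=\sum_{m\ge0}f_mz^m\in H^2$. The matrix of the Hankel operator $H_{\bar f}:H^2\to L^2\ominus H^2$ is the complex conjugate of
$$\Gamma=(f_{j+k+1})_{j,k\ge0}.$$
When $\Gamma$ is compact, $s=(s_j)_{j\ge0}$ denotes its singular values, regarded as a function on $\mathbb N=\{0,1,\dots\}$ with counting measure.

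The Dixmier class $S^{\rm Dixm}$ consists of the compact operators with
$$\|T\|_{\rm Dixm}=\sup_{n\ge0}\frac{s_0(T)+\dots+s_n(T)}{\log(n+2)}<\infty,$$
and $S_0^{\rm Dixm}$ is the closure of the finite rank operators in this norm. We write $S^1$ and $S^2$ for the trace and Hilbert–Schmidt classes.

Let $dA$ be area measure on the disc $\mathbb D$, and let $d\sigma$ be normalized arc length on the circle $\mathbb T$. Define polynomials $W_n=\sum_m w_n(m)z^m$ as follows. Put $W_0=1+z$. For $n\ge1$, let $w_n$ vanish outside $(2^{n-1},2^{n+1})$, equal $1$ at $2^n$, and be affine on $[2^{n-1},2^n]$ and on $[2^n,2^{n+1}]$. Then $\sum_nw_n(m)=1$ for all $m\ge0$. Put
$$
\begin{aligned}
g(z)&=(1-|z|^2)^2f''(z) &&\text{on }\mathbb D,\ \text{with } d\mu=(1-|z|^2)^{-2}dA,\\
\phi(\zeta,n)&=\sum_m w_n(m)f_m\zeta^m &&\text{on }\mathbb T\times\mathbb N,\ \text{with } d\nu=2^nd\sigma \text{ on }\mathbb T\times\{n\}.
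\end{aligned}
$$
Thus $\phi(\cdot,n)=f*W_n$.

For a measurable function $h$ with nonincreasing rearrangement $h^*$, put
$$K_h(t)=\int_0^th^*(u)\,du,\qquad \|h\|_D=\sup_{t>0}\frac{K_h(t)}{\log(2+t)},$$
and, for $r\ge1$,
$$\kappa_h(r)=\frac{K_h(e^r)}r,\qquad Z_h(r)=\frac1r\int|h|^{1+1/r}.$$
With $p=1+1/r$ and $t=e^r$, the expressions (i)–(iv) of [EZ, Theorems 1 and 2] are
$$
\begin{aligned}
Z_g&=(p-1)\int_{\mathbb D}|f''|^p(1-|z|^2)^{2p-2}dA, &\qquad \kappa_g&=\frac1{\log t}\int_0^tg^*,\\
Z_\phi&=(p-1)\int_{\mathbb T\times\mathbb N}|f*W_n|^p\,d\nu, & \kappa_\phi&=\frac1{\log t}\int_0^t\phi^*.
\end{aligned}
$$

A *Banach limit* is a positive linear functional $\omega$ on $L^\infty(0,\infty)$ that extends the limit at $\infty$. It applies to any function bounded near $\infty$. We call it *invariant* if its value is unchanged when $u(t)$ is replaced by $u(at)$ or $u(t^a)$, $a>0$. Write $\tilde\omega(u)=\omega(u\circ\log)$. Since $K_s(t)=\sum_{j\le t}s_j+O(1)$, the associated Dixmier trace of $|H_{\bar f}|$ is
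$$\operatorname{tr}_\omega|H_{\bar f}|=\tilde\omega(\kappa_s).$$

All constants in $\lesssim$ and $\asymp$ are absolute. In particular, they do not depend on $f$, $t$ or $\omega$.

**Theorem 1** (Engliš–Zhang [EZ, Theorems 1–3]). *Let $f\in H^2$, and let $Q$ be any one of $Z_g,\kappa_g,Z_\phi,\kappa_\phi$.*

*(a) $H_{\bar f}\in S^{\rm Dixm}$ if and only if $\limsup_{r\to\infty}Q(r)<\infty$. In that case*
$$\limsup_{r\to\infty}Q(r)\asymp\operatorname{dist}_{S^{\rm Dixm}}\big(|H_{\bar f}|,S_0^{\rm Dixm}\big).$$

*(b) If $H_{\bar f}\in S^{\rm Dixm}$, then $\tilde\omega(Q)\asymp\operatorname{tr}_\omega|H_{\bar f}|$ for every invariant Banach limit $\omega$.*

*(c) $\|H_{\bar f}\|_{\rm Dixm}+|f_0|\asymp\|g\|_D+|f_0|+|f_1|\asymp\|\phi\|_D$.*

### Earlier proofs

The membership criterion in terms of $Z_g$ is due to Li and Russo [LR]. The proof of (a) in [EZ] rests on four results:

1. Peller's description of the Hankel operators in the Schatten classes [P].
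2. The equivalence of the integral and dyadic Besov norms.
3. Complex interpolation of the Besov and Schatten scales, which makes the constants in 1 and 2 uniform as $p\searrow1$.
4. An extrapolation theorem of Carey, Rennie, Sedaev and Sukochev [CRSS], based on Hardy–Littlewood majorization.

For (b), [EZ] also uses the weak\*-Karamata theorem. For (c), it uses general interpolation functors on Besov spaces and Holmstedt's formula.

Goffeng and Usachev [GU] extended the theorem to powers of Hankel operators and to other Lorentz ideals. They deduce their results from the uniform versions of 1 and 2 and the extrapolation theory of Gayral and Sukochev [GS].

De la Salle [dlS] gives a detailed proof of Peller's theorem with uniform constants, using complex interpolation and duality. He also mentions a shorter proof of Peller's theorem by Ricard, which I have not seen.

### What is new

The new contribution is the proof. We measure $s$, $g$ and $\phi$ by the single quantity
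$$E_h(t)=\int\min(|h|,t|h|^2),\qquad t>0.$$
It is the $L^1$ norm of the large part of $h$ plus $t$ times the squared $L^2$ norm of the small part. So it can be carried around a cycle of linear maps $\Gamma\mapsto g\mapsto\phi\mapsto\Gamma$ using only $L^1$ and $L^2$ bounds. This replaces ingredients 1–3 (§2).

Four elementary inequalities then compare $E_h$ with $\kappa_h$ and $Z_h$. They replace ingredient 4, the Karamata theorem and Holmstedt's formula (§3). Parts (a) and (b) become the same argument, and (c) takes a few more lines (§4). Section 5, which is not needed for Theorem 1, recovers the two examples of [EZ].

Several of the devices are classical:

- $E_h$ is a form of Peetre's $L$-functional [Pe], and the splitting in Proposition 3 is the basic step of real interpolation; see also [KM].
- The trace norm estimate for the first map is modelled on an inequality of Bonsall and Walsh [BW].
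- The averaging of rank one matrices in the third map is Peller's [P, Chapter 6].
- The choice $p=1+1/\log t$ is the usual one in extrapolation, as in [CRSS].

We assume only textbook facts: the Cauchy–Schwarz and Bessel inequalities, Parseval's identity, equimeasurability of $|h|$ and $h^*$, the Schmidt expansion, the triangle inequalities for $K_h$ and for partial sums of singular values, and
$$s_{i+j}(X+Y)\le s_i(X)+s_j(Y),\qquad \big\|(\langle Xx_j,y_j\rangle)_j\big\|_{\ell^p}\le\|X\|_{S^p}\quad(p=1,2)$$
for orthonormal systems $(x_j)$, $(y_j)$.

## 2. Three maps

Call a linear map *admissible* if it is bounded from $L^1$ to $L^1$ and from $L^2$ to $L^2$, with absolute constants. For matrices, read $S^p$ in place of $L^p$.

**Lemma 2.** *There are admissible maps $\mathcal A,\mathcal B,\mathcal C$ such that, for every $f\in H^2$ with $f_0=f_1=0$,*
$$\mathcal A\Gamma=g,\qquad \mathcal Bg=\phi,\qquad \mathcal C\phi=\Gamma.$$
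*Each identity holds whenever the argument of the map lies in its domain $L^1+L^2$.*

*Proof.* **From matrices to the disc.** Write $(1-z)^{-3/2}=\sum b_jz^j$. Squaring gives $2\sum_{j+k=m}b_jb_k=(m+1)(m+2)$. Also
$$b_j^2=\prod_{i=1}^j\Big(\frac{2i+1}{2i}\Big)^2\le\prod_{i=1}^j\frac{2i+1}{2i-1}=2j+1,$$
so $b_jb_k\le j+k+1$. Define
$$\mathcal AX(z)=2(1-|z|^2)^2\sum_{m\ge0}d_mz^m,\qquad d_m=\sum_{j+k=m}b_jb_kX_{j+1,k}.$$
Then $\mathcal A\Gamma=g$.

By Cauchy–Schwarz, $|d_m|^2\le(m+1)^3\sum_{j+k=m}|X_{j+1,k}|^2$. Hence
$$\|\mathcal AX\|_2^2=8\pi\sum_m\frac{|d_m|^2}{(m+1)(m+2)(m+3)}\le8\pi\|X\|_2^2.$$

For $x\in\ell^2$ we have
$$\int_{\mathbb D}\Big|\sum_j b_jx_jz^j\Big|^2dA=\pi\sum_j\frac{b_j^2|x_j|^2}{j+1}\le2\pi\|x\|^2.$$
So for a rank one matrix $X=(x_jy_k)$,
$$\|\mathcal AX\|_1=2\int_{\mathbb D}\Big|\sum_jb_jx_{j+1}z^j\Big|\,\Big|\sum_kb_ky_kz^k\Big|\,dA\le4\pi\|x\|\|y\|.$$
The Schmidt expansion now gives $\|\mathcal AX\|_1\le4\pi\|X\|_1$ for all $X\in S^1$.

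**From the disc to $\mathbb T\times\mathbb N$.** Define
$$\mathcal Bh(\zeta,n)=\sum_{m\ge2}w_n(m)c_m\zeta^m,\qquad c_m=\frac1\pi\int_{\mathbb D}h(z)(1-|z|^2)\bar z^{\,m-2}\,d\mu.$$
For $h=g$, polar coordinates give $c_m=m(m-1)f_m\int_0^1u^{m-2}(1-u)\,du=f_m$. Thus $\mathcal Bg=\phi$.

The functions $(1-|z|^2)z^{m-2}$ are orthogonal in $L^2(\mu)$, with squared norms $\pi/(m-1)$. Also $2^n<2m$ whenever $m\ge2$ and $w_n(m)\ne0$. So Bessel's inequality gives
$$\|\mathcal Bh\|_2^2=\sum_{m\ge2}\sum_n2^nw_n(m)^2|c_m|^2\le\sum_{m\ge2}2m|c_m|^2\le\frac4\pi\|h\|_2^2.$$

For the $L^1$ bound, note that $\mathcal Bh(\cdot,0)=0$. For $n\ge1$,
$$\mathcal Bh(\zeta,n)=\frac1\pi\int_{\mathbb D}h(z)(1-|z|^2)\,\bar z^{-2}W_n(\bar z\zeta)\,d\mu(z).$$
Put $N=2^{n-1}$. The function $w_n$ is the symmetric tent of height $1$ over $[N,3N]$ plus half of its translate by $N$. That is,
$$W_n(z)=\tfrac1N\,z^{N+1}(1+z+\dots+z^{N-1})^2\,(1+\tfrac12z^N).$$
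Parseval's identity therefore gives $\int_{\mathbb T}|W_n(\bar z\zeta)|\,d\sigma(\zeta)\le\frac32|z|^{N+1}$. Since $N|z|^{N-1}\le2\sum_{N/2<j\le N}|z|^{j-1}$,
$$\sum_{n\ge1}2^n\int_{\mathbb T}|\bar z^{-2}W_n(\bar z\zeta)|\,d\sigma(\zeta)\le3\sum_{N=1,2,4,\dots}N|z|^{N-1}\le\frac6{1-|z|}.$$
By Fubini's theorem, $\|\mathcal Bh\|_1\le\frac{12}\pi\|h\|_1$.

**From $\mathbb T\times\mathbb N$ to matrices.** Write $h_n=h(\cdot,n)$ and define
$$(\mathcal Ch)_{jk}=\sum_{n:\ 2^{n+1}>\max(j,k)}\widehat{h_n}(j+k+1).$$
The sum includes every $n$ with $w_n(j+k+1)\neq0$, so $\mathcal C\phi=\Gamma$.

The contribution of $h_n$ is the matrix
$$\int_{\mathbb T}h_n(\zeta)\,\big(\bar\zeta^{\,j+k+1}\big)_{j,k<2^{n+1}}\,d\sigma(\zeta).$$
The matrix in parentheses has rank one and trace norm $2^{n+1}$. Hence $\|\mathcal Ch\|_1\le2\|h\|_1$.

If $j+k+1=m$, every $n$ in the sum satisfies $2^{-n}<4/m$, so these numbers $2^{-n}$ add up to at most $8/m$. By Cauchy–Schwarz,
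$$|(\mathcal Ch)_{jk}|^2\le\frac8m\sum_n2^n|\widehat{h_n}(m)|^2.$$
There are $m$ such pairs $(j,k)$. Summing over them and over $m$ gives $\|\mathcal Ch\|_2^2\le8\|h\|_2^2$. ∎

**Proposition 3.** *Let $f_0=f_1=0$. Suppose that $\Gamma\in S^2$, or that $E_g(t)$ or $E_\phi(t)$ is finite for some $t>0$. Then $\Gamma\in S^2$, the functions $g$ and $\phi$ are square integrable, and*
$$E_s(t)\asymp E_g(t)\asymp E_\phi(t)\qquad\text{for all }t>0.$$

*Proof.* Split a function $h$ as $h'+h''$, where $h'=h\,1_{\{|h|>1/t\}}$. Then
$$E_h(t)=\|h'\|_1+t\|h''\|_2^2.$$
So if $E_g(t)$ or $E_\phi(t)$ is finite, the corresponding function lies in $L^1+L^2$, and Lemma 2 gives $\Gamma\in S^1+S^2=S^2$. In every case, Lemma 2 then gives $g,\phi\in L^2$.

For complex $a,b$, considering which of $|a|,|b|$ is larger shows that
$$\min(|a+b|,t|a+b|^2)\le2|a|+4t|b|^2.$$
Hence every admissible map $T$ between spaces of functions satisfies
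$$E_{Th}(t)\le2\|Th'\|_1+4t\|Th''\|_2^2\lesssim E_h(t).$$

Let $\Gamma=\sum s_j\langle\cdot,x_j\rangle y_j$ be the Schmidt expansion. The maps $c\mapsto\sum c_j\langle\cdot,x_j\rangle y_j$ and $X\mapsto(\langle Xx_j,y_j\rangle)_j$ are admissible with constant $1$. They send $s$ to $\Gamma$ and $\Gamma$ to $s$. Composing them with the maps of Lemma 2 gives admissible maps
$$s\mapsto g\mapsto\phi\mapsto s.$$
Thus $E_s\lesssim E_\phi\lesssim E_g\lesssim E_s$. ∎

## 3. Four inequalities

Put $\lambda_h(r)=E_h(e^r)/r$.

Let $\Lambda$ denote either $\limsup_{r\to\infty}$ or $\tilde\omega$, where $\omega$ is an invariant Banach limit. On functions bounded near $\infty$, both choices are monotone, sublinear, at most the upper limit, and unchanged by the substitutions $r\mapsto kr$, $k=1,2,\dots$ We use no other properties.

**Lemma 4.** *Let $h$ be measurable.*

*(i) If $\kappa_h$ or $Z_h$ is bounded near $\infty$, then so is $\lambda_h$.*

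*(ii) If $h\in L^2$ and $\lambda_h$ is bounded near $\infty$, then so are $\kappa_h$ and $Z_h$, and*
$$\Lambda(\kappa_h)\asymp\Lambda(\lambda_h)\asymp\Lambda(Z_h).$$

*Proof.* Let $r\ge1$ and $t=e^r$. We claim that
$$K_h(t)\le E_h(t)+1,\tag{1}$$
$$E_h(t)\le K_h(t^2)+t\int_{t^2}^\infty\Big(\frac{K_h(u)}u\Big)^2du,\tag{2}$$
$$\lambda_h(r)\le e\,Z_h(r),\tag{3}$$
$$Z_h(r)\le\frac{\|h\|_2^2}r+\sum_{k\ge1}ke^{1-k}\lambda_h(kr).\tag{4}$$

For (1), put $x=h^*(u)$ in $x\le\min(x,tx^2)+1/t$ and integrate over $0<u<t$.

For (2), write $E_h(t)=\int_0^\infty\min(h^*,t(h^*)^2)$, split the integral at $t^2$, and use $h^*(u)\le K_h(u)/u$.

For (3), integrate $\min(x,tx^2)\le x^{1-1/r}(tx^2)^{1/r}=e\,x^{1+1/r}$ with $x=|h|$.

For (4), integrate the inequality
$$x^{1+1/r}\le x^2+\sum_{k\ge1}e^{1-k}\min(x,t^kx^2).$$
This is clear if $x=0$ or $x>1$. Otherwise $t^{-k}<x\le t^{1-k}$ for some $k\ge1$, and the $k$-th term alone equals $e^{1-k}x\ge x^{1+1/r}$.

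If $\kappa_h$ is bounded near $\infty$, the last term of (2) is $O(t^{-1}\log^2t)$. Hence
$$\lambda_h(r)\le2\kappa_h(2r)+o(1).\tag{5}$$
Together with (3), this proves (i).

Under the hypotheses of (ii), inequalities (1) and (4) bound $\kappa_h$ and $Z_h$ near $\infty$. Moreover, the series in (4) converges uniformly for large $r$. Applying $\Lambda$ to (1), (5), (3) and (4) therefore gives
$$\Lambda(\kappa_h)\le\Lambda(\lambda_h)\le2\Lambda(\kappa_h),\qquad e^{-1}\Lambda(\lambda_h)\le\Lambda(Z_h)\le\Big(\sum_{k\ge1}ke^{1-k}\Big)\Lambda(\lambda_h).\qquad∎$$

## 4. Proof of Theorem 1

**Reduction to $f_0=f_1=0$.** Subtracting $f_0+f_1z$ from $f$ leaves $g$ unchanged. It changes $\Gamma$ only in the entry $\Gamma_{00}=f_1$. It changes $\phi$ only on $\mathbb T\times\{0\}$, where $\phi=f_0+f_1\zeta$. So $K_s$, $K_\phi$ and $\int|\phi|^p$ for $1\le p\le2$ change by bounded amounts, and (a) and (b) are unaffected.

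Also $|f_1|\le\|\Gamma\|$ and $|f_0|,|f_1|\le K_\phi(1)$. By the triangle inequality, each expression in (c) is therefore comparable to $|f_0|+|f_1|$ plus its value at $f-f_0-f_1z$. So we may assume $f_0=f_1=0$.

**Parts (a) and (b).** Suppose that $H_{\bar f}\in S^{\rm Dixm}$. Then $s_j=O(j^{-1}\log j)$, so $\Gamma\in S^2$, and $\lambda_s$ is bounded near $\infty$ by Lemma 4(i). Suppose instead that one of the four functions $Q$ is bounded near $\infty$. Then so is $\lambda_g$ or $\lambda_\phi$, again by Lemma 4(i).

In either case Proposition 3 applies. It gives $s,g,\phi\in L^2$ and $\lambda_s\asymp\lambda_g\asymp\lambda_\phi$. By Lemma 4(ii), $\kappa_s$ and all four functions $Q$ are bounded near $\infty$, and
$$\Lambda(Q)\asymp\Lambda(\lambda_\phi)\asymp\Lambda(\kappa_s).\tag{6}$$
This proves the membership criterion. Taking $\Lambda=\tilde\omega$ proves (b).

Taking $\Lambda=\limsup$ proves the rest of (a), because $d:=\limsup\kappa_s$ equals the distance from $T=|H_{\bar f}|$ to $S_0^{\rm Dixm}$. We include the proof of this standard fact. If $R$ has finite rank $q$, then $s_{j+q}\le s_j(T-R)$, so $d\le\|T-R\|_{\rm Dixm}$. Conversely, deleting the first $q$ terms of the Schmidt expansion of $T$ leaves an operator of norm
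$$\sup_n\frac{s_q+\dots+s_{q+n}}{\log(n+2)}.$$
Given $\varepsilon>0$, there is an $n_0$, independent of $q$, such that the quotients with $n\ge n_0$ are at most $d+\varepsilon$. The finitely many others tend to $0$ as $q\to\infty$. So the distance is $d$.

**Part (c).** By the definitions, $\|H_{\bar f}\|_{\rm Dixm}\asymp\|s\|_D$. If any of the three norms is finite, then $H_{\bar f}\in S^{\rm Dixm}$ by (a), so Proposition 3 applies.

Let $h_1,h_2\in\{s,g,\phi\}$, and suppose that $\|h_1\|_D\le1$. By (2), $E_{h_1}(t)\lesssim\log(2+t)$ for $t\ge1$, and hence for all $t>0$ by monotonicity. By (1) and Proposition 3,
$$K_{h_2}(t)\le1+E_{h_2}(t)\lesssim\log(2+t).$$
Rescaling $f$ gives $\|h_2\|_D\lesssim\|h_1\|_D$. ∎

## 5. The two examples

The remaining main results of [EZ], Theorem 4 and Example 5, also follow quickly. As in [EZ], we use lacunary symbols $f=\sum_{n\ge1}a_n2^{-n}z^{2^n}$ with $a_n\ge0$. For these, $|\phi(\zeta,n)|=a_n2^{-n}$, so
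$$E_\phi(t)=\sum_n\min(a_n,\,t2^{-n}a_n^2).$$
By Proposition 3 and Lemma 4, $H_{\bar f}\in S^{\rm Dixm}$ whenever this sum is $O(\log t)$.

**A nonmeasurable Hankel operator.** Let $R_q=2^{4^q}$. Put $a_n=1$ if $R_q\le n<R_{q+1}$ for some even $q$, and $a_n=0$ otherwise. Then
$$E_\phi(e^r)=\#\{n\le r/\log2:\ a_n=1\}+O(1),$$
so $H_{\bar f}\in S^{\rm Dixm}$. On the intervals $[R_q^2,R_q^3]$, the function $\lambda_\phi$ tends uniformly to $1/\log2$ along even $q$, and to $0$ along odd $q$.

Consider the means
$$M_q(u)=\frac1{\log R_q}\int_{R_q^2}^{R_q^3}u(e^r)\,\frac{dr}r,\qquad u\in L^\infty(0,\infty).$$
Replacing $u(t)$ by $u(at)$ or $u(t^a)$ changes $M_q(u)$ by $O(1/\log R_q)$. So weak\* cluster points $\omega_1$ along even $q$ and $\omega_2$ along odd $q$ are invariant Banach limits. By (6),
$$\operatorname{tr}_{\omega_1}|H_{\bar f}|>0=\operatorname{tr}_{\omega_2}|H_{\bar f}|.$$

**A Hankel operator in $S^{\rm Dixm}$ with $\sup_j js_j=\infty$.** Put $a_{q^2}=q$ for $q\ge1$, and $a_n=0$ otherwise. Given $t>1$, let $l$ be the least positive integer with $2^{l^2}\ge t$. Then, as $t\to\infty$,
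$$E_\phi(t)\le\sum_{q<l}q+\sum_{q\ge l}q^22^{l^2-q^2}=O(l^2)=O(\log t).$$
So $H_{\bar f}\in S^{\rm Dixm}$.

Now let $N=2^{q^2}$. The Hankel matrix of the term $(q/N)z^N$ has $N$ singular values equal to $q/N$. The earlier terms of $f$ contribute a matrix of rank at most $N/2$. The later terms contribute a matrix of norm at most $\sum_{i>q}i2^{-i^2}=o(1/N)$. Therefore $Ns_{N/2-1}\ge q-o(1)$, which is unbounded.
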